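\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Inf}{\mathcal{I}}
\newcommand{\sco}{\mathsf{s}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\vech}{vech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\title{\textbf{Unbiased and Efficient Covariance Estimation\\ with Candlesticks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
High and low prices are informative about covariances and betas, but the joint law of several candlesticks is intractable, and the quadratic estimators in use are biased. This paper shows that the law satisfies explicit polynomial moment conditions that are linear in the covariance matrix, and that these conditions exhaust the information in the data. They yield a closed-form estimator, for any fixed number of assets, that needs no likelihood and no simulation. It is exactly unbiased under Brownian prices. Under stochastic volatility with leverage and volatility jumps, it attains the efficiency bound for the spot covariance matrix, the integrated covariance matrix and smooth integrated functionals such as betas. I derive this bound and show that it is strictly below the return-based bound for every parameter. I also answer a question of Rogers and Zhou (2008): with two or more candlesticks per asset, there is an exactly unbiased covariance estimator whose variance is below that of realized covariance at every correlation.
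\end{abstract}

\section{Introduction}

Covariances and betas move within the trading day, so they must be estimated from short stretches of data. Candlesticks, which record the open, high, low and close of each interval, are a cheap way to get more out of such a stretch. For one asset their value is well understood. Garman and Klass (1980) gave an unbiased variance estimator that is $7.4$ times as efficient as the squared return, and the Cram\'er--Rao limit for this ratio is about $8.47$ (Meilijson, 2011). With several assets, the highs and lows occur at different times and their joint law depends on the unknown correlations in a complicated way. Two basic questions have remained open. Can candlesticks improve on returns without introducing bias? And what is the best that can be done with them?

This paper answers both. The starting point is that the moments of candlesticks, although hard to compute, satisfy simple linear relations. For instance, let $r$, $w$ and $a$ be the return, the range and the asymmetry of a Brownian candlestick. Then at every correlation the covariance $c_{12}$ satisfies
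\begin{equation}\label{eq:example}
c_{12}\,\E[w_1w_2]=\tfrac12\,\E\big[w_1w_2\,(r_1r_2+a_1a_2)\big].
\end{equation}
Theorem~\ref{thm:moments} gives an infinite family of such identities and proves that the family is complete: its residuals approximate every square-integrable function of the candlesticks that has mean zero. Estimating a covariance matrix from candlesticks is therefore a linear method-of-moments problem, and nothing is lost by treating it as one.

Linearity makes exact unbiasedness possible, because the unknown matrix in one interval's identity can be replaced by another interval's realized covariance. Theorem~\ref{thm:fixedk} uses this to beat realized covariance at every correlation and every sample size $k\ge2$. Completeness gives efficiency. Theorem~\ref{thm:info} shows that the candlestick model is regular in any dimension and has strictly more Fisher information than returns in every direction. Theorem~\ref{thm:main}, the main result, shows that a closed-form estimator attains the inverse of this information for spot covariances and, at the $\sqrt n$ rate, for integrated covariances and their smooth functionals. Theorem~\ref{thm:lower} is the matching lower bound.

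The closest papers are Rogers and Zhou (2008) and Simsek (2025). Rogers and Zhou ask whether highs and lows allow better unbiased estimates of a covariance matrix. They find the best quadratic estimator among those that are unbiased at the correlations $-1$, $0$ and $1$, and they point out that it is biased elsewhere. Simsek brings quadratic estimators into the It\^o semimartingale setting, chooses their weights to minimize a risk averaged over the correlation, and develops tests for spot betas. That paper identifies the dependence of the limit law on the correlation as the main obstacle in the multivariate problem. The present approach never requires that law to be evaluated.

Other multivariate methods use the ranges of portfolios or cross rates (Brandt and Diebold, 2006; Bannouh, van Dijk and Martens, 2009), work with the bivariate likelihood under constant volatility (Wade and Zirbel, 2009; Dinolov, 2019), or assume that highs and lows share one covariance structure (Tian et al., 2026). For one asset, Christensen and Podolskij (2007) treat integrated variance, while Li, Wang and Zhang (2024) and Bollerslev, Li and Li (2024) treat spot volatility. For returns, optimality results are due to Jacod and Rosenbaum (2013), Renault, Sarisoy and Werker (2017) and Bollerslev, Li and Ren (2024). The efficiency theory below is the candlestick counterpart of the first two of these.

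Several tools are borrowed. Moment conditions built from a Markov generator go back to Hansen and Scheinkman (1995); see also Stein's method of moments in Ebner et al.\ (2023). The boundary condition used below is the one behind the martingales of Az\'ema and Yor (1979). Reaching efficiency through a growing set of moments follows Chamberlain (1987), and the correction for nonlinear functionals is a second-order one in the sense of Robins et al.\ (2008). Ideas used only in the proofs are credited there.

Section~\ref{sec:setup} describes the setting. Section~\ref{sec:est} derives the moment conditions and the estimators. Section~\ref{sec:eff} treats efficiency and inference, and Section~\ref{sec:concl} concludes. Proofs are in the appendix.

\section{Setup and Notation}\label{sec:setup}

\subsection{The Price Process}

The log prices of $d$ assets follow
\[
dX_t=b_t\,dt+\sigma_t\,dW_t,\qquad c_t=\sigma_t\sigma_t^\top,\qquad 0\le t\le T,
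\]
where $W$ is a $d'$-dimensional Brownian motion with respect to a filtration $(\F_t)$ and $d'\ge d$. Write $\theta=\vech(c)$, and identify symmetric matrices with their half-vectorizations when convenient. With asset 1 as the market, the spot beta of asset 2 is $c_{12,t}/c_{11,t}$. The symbol $|\cdot|$ is the Euclidean or Frobenius norm, and $\|\cdot\|_q$ is the $L^q$ norm.

\begin{assumption}\label{asm}
There are constants $K\ge1$ and $\epsilon\in(0,1/2]$, and an adapted process $\wt\sigma$ of linear maps from $\R^{d'}$ to $d\times d'$ matrices, such that for $0\le t\le t+\delta\le T$:
\begin{itemize}
\item[(i)] $|b_t|+|\sigma_t|+|\wt\sigma_t|+|c_t^{-1}|\le K$;
\item[(ii)] $\E|\sigma_{t+\delta}-\sigma_t|^2\le K\delta$ and $\E|b_{t+\delta}-b_t|\le K\delta^{\epsilon}$;
\item[(iii)] $\E\sup_{s\le\delta}|\sigma_{t+s}-\sigma_t-\wt\sigma_t(W_{t+s}-W_t)|\le K\delta^{1/2+\epsilon}$.
\end{itemize}
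\end{assumption}

The conditions on the increments of $\sigma$ hold when it is an It\^o semimartingale with bounded characteristics, a diffusion coefficient that is H\"older continuous in mean square, and jumps of activity index below two. Leverage is allowed. As usual, the limit theorems extend to any process that agrees, up to each of a sequence of stopping times tending to infinity, with a process satisfying the assumption.

\subsection{Observation Scheme and Candlestick Returns}

For a continuous path $\omega:[0,1]\to\R^d$ with $\omega(0)=0$, let $r=\omega(1)$, $h=\max\omega$ and $\ell=\min\omega$, taken asset by asset. Put
\[
u=h-r,\qquad v=r-\ell,\qquad w=u+v,\qquad a=h+\ell-r .
\]
Thus $u$ and $v$ are the distances from the close to the high and to the low. The candlestick is $Z(\omega)=z=(r,u,v)\in\R^{3d}$, and $S(z)=\vech(rr^\top)$. With $\Delta=T/n$, the observations are
\[
z_i=Z\Big(\big(X_{(i-1+s)\Delta}-X_{(i-1)\Delta}\big)/\sqrt\Delta,\ 0\le s\le1\Big),\qquad S_i=S(z_i),\qquad i=1,\dots,n .
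\]
The subscripts $i,i'$ always refer to intervals and $j,l$ to assets.

Let $P_c$, with expectation $\E_c$, be the law of the candlestick of a driftless Brownian motion with covariance $c$. In the \emph{Brownian model}, $b=0$ and $c_t\equiv c$, so the $z_i$ are independent draws from $P_c$. Two symmetries preserve $P_c$. Changing the sign of the path gives $\iota(r,u,v)=(-r,v,u)$. Reversing time sends $(r,a,w)$ to $(-r,a,w)$.

\section{Candlestick-based Estimation}\label{sec:est}

\subsection{A Complete Class of Linear Moment Conditions}

Define
\[
D_j=\partial_{r_j}-\partial_{u_j}+\partial_{v_j},\qquad L_c=\tfrac12\sum_{j,l}c_{jl}D_jD_l .
\]
The derivative $D_j$ moves the close of asset $j$ while its high and low stay fixed. Consider functions $f(z)$ that satisfy, for every $j$,
\begin{equation}\label{eq:N}
\partial_{u_j}f=0\ \text{ when }u_j=0,\qquad \partial_{v_j}f=0\ \text{ when }v_j=0 .
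\end{equation}
A monomial in $(r,u,v)$ satisfies \eqref{eq:N} exactly when no $u_j$ or $v_j$ has exponent one. Call such monomials \emph{admissible}.

\begin{theorem}\label{thm:moments}
(a) Let $f$ be $C^2$ on $\{w_1>0,\dots,w_d>0\}$, positively homogeneous of degree $p$, and satisfy \eqref{eq:N}. Suppose that $f$ and its first two derivatives are bounded by a polynomial in $|z|$ and the $1/w_j$. Then for every positive semidefinite $c$ with positive diagonal,
\begin{equation}\label{eq:stein}
\tfrac p2\,\E_c[f]=\E_c[L_cf].
\end{equation}
(b) Let $c$ be positive definite. As $f$ ranges over the admissible monomials, the functions $\frac12\deg(f)f-L_cf$ span a dense subspace of $\{\zeta\in L^2(P_c):\E_c\zeta=0\}$.
\end{theorem}

The choice $f=r_jr_l$ gives $\E_c[r_jr_l]=c_{jl}$. The choice $f=(u_1^2-v_1^2)(u_2^2-v_2^2)$ gives $L_cf=4c_{12}w_1w_2$. Since $u^2-v^2=w(a-r)$, averaging the resulting identity with its time reversal yields \eqref{eq:example}.

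\begin{remark}
Quadratic estimators behave differently. By Mehler's formula, at unit variances and correlation $\rho$,
\begin{equation}\label{eq:mehler}
\E_c[a_1a_2]=A(\rho)=\sum_{\nu\text{ odd}}A_\nu\rho^\nu,\qquad A_\nu\ge0,\qquad A_1=1-\frac8{\pi^2},\qquad A(1)=3-4\log2 .
\end{equation}
Here $A_\nu$ is the squared norm of the $\nu$th Wiener chaos of $a$. By the arcsine law the first chaos has kernel $1-\frac4\pi\arcsin\sqrt t$, which gives $A_1$; the value $A(1)$ is in Rogers and Zhou (2008). As $A_1<A(1)$, the beta computed from a long average of $\lambda_1rr^\top+\lambda_2aa^\top$ with positive weights is shrunk by the factor $(\lambda_1+\lambda_2A(\rho)/\rho)/(\lambda_1+\lambda_2A(1))<1$ whenever $0<|\rho|<1$. For the weights $(0.526,1.692)$ in Simsek (2025), the factor is about $0.93$ at small correlations. This is tolerable in the short windows for which those weights were designed, but it rules out consistency.
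\end{remark}

\subsection{Unbiased Estimation with a Fixed Number of Candlesticks}

Take two assets. For each asset let
\[
\phi=(u-v)-\frac{(u-v)^3}{5w^2},\qquad\text{so that}\qquad D\phi=-2+\frac{6(u-v)^2}{5w^2},\qquad D^2\phi=-\frac{24(u-v)}{5w^2}.
\]
For the candlesticks $z$ and $\tilde z$ of two different intervals, set
\begin{align*}
U_1(z,\tilde z)&=(u_1^2+v_1^2-2r_1^2)\,\tilde r_1\tilde r_2/\tilde w_1^2,\\
U_2(z,\tilde z)&=2\phi_1\phi_2-\tilde r_1^2\,\phi_2D^2\phi_1-2\tilde r_1\tilde r_2\,D\phi_1D\phi_2-\tilde r_2^2\,\phi_1D^2\phi_2 .
\end{align*}
Let $\wh c^{\,\mathrm{RC}}_{12}$ be the average of $r_1r_2$ over $k$ intervals.

\begin{theorem}\label{thm:fixedk}
There are absolute constants $\eta_1,\eta_2,\kappa>0$ with the following property. In the Brownian model, for every $k\ge2$ and every $c$ with positive diagonal, the estimator
\[
\check c_{12}=\wh c^{\,\mathrm{RC}}_{12}+\frac{\eta_1}{k(k-1)}\sum_{i\ne i'}(U_1+\eta_2U_2)(z_i,z_{i'})
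\]
satisfies $\E\,\check c_{12}=c_{12}$ and $\Var(\check c_{12})\le(1-\kappa)\Var(\wh c^{\,\mathrm{RC}}_{12})$.
\end{theorem}

Applying this to each pair, with the Garman--Klass estimator on the diagonal, gives an unbiased matrix estimator that improves on realized covariance in every entry. The constants come from a continuity argument and I have not evaluated them. The next estimator is designed to make the gain as large as possible when $k$ grows.

\subsection{Determining the Weights}

Fix a degree $p\ge2$. For each admissible monomial $f_0$ of degree at most $p$, let $f=(f_0+f_0\circ\iota)/2$. Stack the functions $\frac12\deg(f_0)f$ into a vector $y(z)$, and stack the functions $L_cf$, which are linear in $\theta$, into $G(z)\theta$. The polynomials $y$ and $G$ are explicit and $\iota$-invariant, and
\[
e_c(z)=y(z)-G(z)\theta\qquad\text{satisfies}\qquad \E_c[e_c]=0 .
\]
Let $\Gamma_0$ select the rows that correspond to the monomials $r_jr_l$. Then $\Gamma_0y=S$ and $\Gamma_0G=I$.

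Split a window of $k$ consecutive intervals into blocks $B$ of $m\ge2$ intervals, assuming for simplicity that $m$ divides $k$. Define
\begin{equation}\label{eq:est}
\wh\theta_B=\frac1{m(m-1)}\sum_{\substack{i,i'\in B\\ i\ne i'}}\Big\{S_{i'}+\Gamma_B\big(y(z_i)-G(z_i)S_{i'}\big)\Big\},\qquad \wh\theta=\frac mk\sum_B\wh\theta_B .
\end{equation}
The first block uses $\Gamma_B=\Gamma_0$. Every other block takes its weights from the block before it. Over that earlier block, let $\bar S$ and $\wh G_B$ be the averages of $S_i$ and $G(z_i)$, and let $\wh\Omega_B$ be the average outer product of $y(z_i)-G(z_i)\bar S$. For a ridge parameter $\lambda\in(0,1]$, put
\begin{equation}\label{eq:weights}
\Gamma_B=\big(\wh G_B^\top(\wh\Omega_B+\lambda I)^{-1}\wh G_B\big)^{-1}\wh G_B^\top(\wh\Omega_B+\lambda I)^{-1}.
\end{equation}
This matrix always exists, because $\Gamma_0\wh G_B=I$. It minimizes $\tr\Gamma(\wh\Omega_B+\lambda I)\Gamma^\top$ subject to $\Gamma\wh G_B=I$.

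To estimate $T^{-1}\int_0^Tg(c_s)\,ds$ for a nonlinear function $g$, such as a beta or a correlation, let $\wt\theta_B$ be the average of $S_i$ over the $\lceil n^{2/5}\rceil$ intervals before $B$. Put
\begin{equation}\label{eq:g}
\wh g_B=g(\wt\theta_B)+\nabla g(\wt\theta_B)(\wh\theta_B-\wt\theta_B)+\frac1{2m(m-1)}\sum_{\substack{i,i'\in B\\ i\ne i'}}\nabla^2g(\wt\theta_B)\big[S_i-\wt\theta_B,\,S_{i'}-\wt\theta_B\big],
\end{equation}
and let $\wh g$ be the average of $\wh g_B$ over the blocks for which $\wt\theta_B$ is available.

\section{Efficiency and Inference}\label{sec:eff}

\subsection{The Information in Candlesticks}

Let $\mathcal C_K$ be the set of measurable matrix functions $\gamma$ on $[0,1]$ with $K^{-1}I\preceq\gamma\preceq KI$, and let $P_\gamma$ be the law of the candlestick of $\int_0^\cdot\gamma^{1/2}dW$, with $W$ here of dimension $d$. Let $\Inf^r(c)$ be the Fisher information about $\theta$ in the return alone.

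\begin{theorem}\label{thm:info}
(a) For positive definite $c$, the law $P_c$ has a density $p_c$, and $c\mapsto\sqrt{p_c}$ is continuously differentiable in $L^2(dz)$. Hence the score $\sco_c$ exists, and $\Inf(c)=\E_c[\sco_c\sco_c^\top]$ is finite and continuous.

(b) For $\gamma,\gamma'\in\mathcal C_K$, the Hellinger distance between $P_\gamma$ and $P_{\gamma'}$ is at most $C_{K,d}\sup_t|\gamma_t-\gamma'_t|$.

(c) The matrix $\Inf(c)-\Inf^r(c)$ is positive definite for every positive definite $c$. When $c$ is diagonal, the information about an off-diagonal entry is at least
\[
1+\Big(\frac{1-8/\pi^2}{3-4\log2}\Big)^2>1.69
\]
times that in the return.
\end{theorem}

Write $V(c)=\Inf(c)^{-1}$. By part (c), the bound for any scalar parameter with nonzero gradient is strictly smaller with candlesticks than with returns.

\subsection{Efficient Estimation}

Let $k\to\infty$ and choose the tuning parameters so that
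\begin{equation}\label{eq:tuning}
p\to\infty,\qquad\lambda\to0,\qquad p\log p+\log(1/\lambda)=o(\log m),\qquad m=o(k),\qquad \log m=o(\log n).
\end{equation}
One choice is $\log m\sim\sqrt{\log k}$, $p\sim\log\log k$ and $\lambda=1/\log k$.

\begin{theorem}\label{thm:main}
(a) In the Brownian model with $c$ positive definite, $\E\,\wh\theta=\theta$ for every choice of $k,m,p,\lambda$. Under the first four conditions in \eqref{eq:tuning}, $k\Var(\wh\theta)\to V(c)$.

Now suppose that Assumption~\ref{asm} and \eqref{eq:tuning} hold.

(b) (Spot covariance.) Let the window start at the first grid point after a fixed $t<T$, and let $k^2\Delta\to0$. Then $\sqrt k(\wh\theta-\theta_t)$ converges $\F_t$-stably to a centered mixed normal law with covariance $\bar V=V(c_t)$.

(c) (Integrated covariance and functionals.) Let $k=n$, and let $g$ be a vector-valued $C^3$ function on the positive definite matrices. Then $\sqrt n\big(\wh g-T^{-1}\int_0^Tg(c_s)\,ds\big)$ converges stably to a centered mixed normal law with covariance
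\[
\bar V=\frac1T\int_0^T\nabla g(c_s)\,V(c_s)\,\nabla g(c_s)^\top ds .
\]
For $g(c)=\theta$, the same holds with $\wh\theta$ in place of $\wh g$.

(d) (Standard errors.) The average over blocks of $\Gamma_B\wh\Omega_B\Gamma_B^\top$ converges in probability to $\bar V$ in (b). The average of $\nabla g(\wt\theta_B)\Gamma_B\wh\Omega_B\Gamma_B^\top\nabla g(\wt\theta_B)^\top$ does so in (c).
\end{theorem}

Part (d) and the delta method give confidence intervals for spot, realized and integrated betas with normal critical values.

To state the lower bound, let $b=0$ and let $(c_s)$ be a deterministic, Lipschitz, positive definite path. Let $P_{n,H}$ be the law of the candlesticks in the window when $c_s$ is replaced by $c_s+k^{-1/2}H_s$. The symmetric matrix function $H$ is constant in setting (b) and Lipschitz in setting (c). Denote the target under $P_{n,H}$ by $\vartheta_{n,H}$. An estimator $T_n$ is \emph{regular} if $\sqrt k(T_n-\vartheta_{n,H})$ has a limit law under $P_{n,H}$ that does not depend on $H$.

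\begin{theorem}\label{thm:lower}
In settings (b) and (c) of Theorem~\ref{thm:main}, the limit law of every regular estimator is the convolution of $N(0,\bar V)$ with some probability law. For every estimator $T_n$ and every continuous, symmetric, quasiconvex loss $\mathcal L\ge0$,
\[
\sup_{\mathcal H\text{ finite}}\ \liminf_{n\to\infty}\ \max_{H\in\mathcal H}\ \E_{n,H}\,\mathcal L\big(\sqrt k(T_n-\vartheta_{n,H})\big)\ \ge\ \E\,\mathcal L\big(N(0,\bar V)\big).
\]
The estimators $\wh\theta$ and $\wh g$ are regular with limit law $N(0,\bar V)$.
\end{theorem}

\section{Conclusion}\label{sec:concl}

The joint law of candlesticks is characterized by polynomial moment conditions that are linear in the covariance matrix. They lead to a closed-form estimator that is unbiased under Brownian prices and that extracts, asymptotically, all the information the candlesticks hold about spot and integrated covariances.

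The efficiency results are asymptotic, with the number of assets fixed, and I have not studied the choice of tuning parameters in finite samples. The estimator need not be positive semidefinite; projecting it leaves the limit laws unchanged but gives up exact unbiasedness. Price jumps and microstructure noise are excluded. Whether Theorem~\ref{thm:fixedk} has an analogue for $k=1$ remains open.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\renewcommand{\thesubsection}{\Alph{section}.\arabic{subsection}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section{Proofs}

Throughout, $C$ is a constant that may change from line to line.

\subsection{Proof of Theorem \ref{thm:moments}}

\emph{Part (a).} Let $Y$ be a Brownian motion with covariance $c$, with running maximum $\overline Y$ and running minimum $\underline Y$. Put $Z_t=(Y_t,\overline Y_t-Y_t,Y_t-\underline Y_t)$. For $t>0$, It\^o's formula gives
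\[
df(Z_t)=\sum_jD_jf\,dY_{j}+L_cf\,dt+\sum_j\big(\partial_{u_j}f\,d\overline Y_j-\partial_{v_j}f\,d\underline Y_j\big).
\]
The last sum vanishes by \eqref{eq:N}, since $d\overline Y_j$ is carried by $\{u_j=0\}$ and $d\underline Y_j$ by $\{v_j=0\}$. The range is increasing in $t$ and has negative moments of all orders, so the stochastic integral is a martingale on $[1/2,2]$. Thus $\frac d{dt}\E f(Z_t)=\E L_cf(Z_t)$. By scaling, $\E f(Z_t)=t^{p/2}\E_cf$. Setting $t=1$ gives \eqref{eq:stein}.

\medskip\noindent\emph{Part (b).} Put $\mathcal Af=\frac12z\cdot\nabla f-L_cf$. Let $\zeta\in L^2(P_c)$ have mean zero and satisfy $\E_c[\zeta\,\mathcal Af]=0$ for every admissible monomial $f$. I show that $\zeta=0$.

\emph{Step 1: smooth test functions.} For each of the $2d$ variables $x\in\{u_j,v_j\}$, let $\Pi_xf=x\cdot(\partial_xf)|_{x=0}$, and set $\Pi=\prod_x(1-\Pi_x)$. The operator $\Pi$ fixes admissible monomials and annihilates the others. So $\E_c[\zeta\,\mathcal A\Pi f]=0$ for all polynomials $f$.

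Apply this to the Taylor polynomials of $e^{\mathrm i\xi\cdot z}$. Their images under $\mathcal A\Pi$ are dominated by $C_\xi(1+|z|)^Ce^{|\xi||z|}$, which lies in $L^2(P_c)$ because $z$ has Gaussian tails. Hence the identity holds for $f=e^{\mathrm i\xi\cdot z}$. Since $|\mathcal A\Pi e^{\mathrm i\xi\cdot z}|\le C(1+|z|)^C(1+|\xi|)^C$, Fourier inversion extends it to $f\in C_c^\infty(\R^{3d})$.

If $f$ satisfies \eqref{eq:N}, then $\Pi f=f$. Multiplying by a product of coordinatewise cutoffs that equal one near zero preserves \eqref{eq:N}. Therefore $\E_c[\zeta\,\mathcal Af]=0$ for every bounded smooth $f$ with bounded derivatives that satisfies \eqref{eq:N}. This class is closed under dilations, so for such $f$ and $t>0$,
\begin{equation}\label{eq:heat}
\frac d{dt}\E_c\big[\zeta\,f(\sqrt t\,z)\big]=\E_c\big[\zeta\,(L_cf)(\sqrt t\,z)\big].
\end{equation}

\emph{Step 2: a heat equation in each box.} Use the coordinates $(r,h,\ell)$, in which $D_j=\partial_{r_j}$, $\partial_{u_j}=\partial_{h_j}$ and $\partial_{v_j}=-\partial_{\ell_j}$. For a box $Q=\prod_j(\alpha_j,\beta_j)$ with $\alpha<0<\beta$, define
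\[
\mu_t^Q(\varphi)=\E_c\big[\zeta\,1\{\alpha<\sqrt t\,\ell,\ \sqrt t\,h<\beta\}\,\varphi(\sqrt t\,r)\big].
\]
By Cauchy--Schwarz and the bound on the Gaussian density, $|\mu_t^Q(\varphi)|\le Ct^{-d/4}\|\varphi\|_{L^2(Q)}$.

Fix positive integers $\nu_j$ and let $\varphi_Q(r)=\prod_j\sin\big(\nu_j\pi(r_j-\alpha_j)/(\beta_j-\alpha_j)\big)$. For $\chi\in C_c^\infty(\{\alpha<0<\beta\})$, consider
\[
f(r,h,\ell)=\iint\chi(\alpha,\beta)\,1\{\alpha<\ell,\ h<\beta\}\,\varphi_Q(r)\,d\alpha\,d\beta .
\]
This function is smooth and bounded, with bounded derivatives. Differentiating in $h_j$ sets $\beta_j=h_j$, and $\varphi_Q$ then vanishes at $r_j=h_j$. The same holds for $\ell_j$, so $f$ satisfies \eqref{eq:N}. Insert $f$ in \eqref{eq:heat} and integrate in time. As $\chi$ is arbitrary,
\begin{equation}\label{eq:weak}
\mu_1^Q(\varphi)-\mu_s^Q(\varphi)=\int_s^1\mu_t^Q(L_c\varphi)\,dt,\qquad 0<s<1,
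\end{equation}
for $\varphi=\varphi_Q$ and almost every $Q$. Both sides are continuous in $Q$, because the $h_j$ and $\ell_j$ have no atoms. So \eqref{eq:weak} holds for every $Q$ and every product of sines.

\emph{Step 3: uniqueness.} On a bounded convex domain, the Dirichlet realization of a constant-coefficient elliptic operator has domain $H^2\cap H_0^1$ (Grisvard, 1985, Theorem 3.2.1.2). The products of sines are the eigenfunctions of the Dirichlet Laplacian, so their span is dense in $H^2\cap H_0^1(Q)$. Hence \eqref{eq:weak} holds on this space.

In particular it holds for a Dirichlet eigenfunction $\varphi$ of $L_c$, say with eigenvalue $-\varkappa$. This gives $\mu_1^Q(\varphi)=e^{-\varkappa(1-s)}\mu_s^Q(\varphi)$. The function $\varphi$ is continuous in $Q$, and it is bounded because the Dirichlet heat kernel is bounded. Therefore $\mu_s^Q(\varphi)\to\varphi(0)\E_c\zeta=0$ as $s\to0$. The eigenfunctions are complete, so $\mu_1^Q=0$.

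Thus $\zeta$ integrates to zero over every event $\{\alpha<\ell,\ h<\beta,\ r\in E\}$. These events form a $\pi$-system that generates the $\sigma$-field of $z$ up to null sets, so $\zeta=0$. \qed

\subsection{Proof of Theorem \ref{thm:fixedk}}

Each term is homogeneous of degree one in each asset, so we may take unit variances and correlation $\rho\in[-1,1]$. With $x=(u-v)/w$, we have $\partial_u\phi=1-\frac35x^2+\frac25x^3$, which vanishes at $x=-1$. By antisymmetry, $\partial_v\phi$ vanishes at $x=1$. So $\phi$ satisfies \eqref{eq:N}.

Identity \eqref{eq:stein} for $f=\phi_1\phi_2$, together with the independence of $z$ and $\tilde z$, gives $\E U_2=0$. Also $\E U_1=0$, since $\E u^2=\E v^2=\E r^2$. This proves unbiasedness.

By H\"older's inequality, $\E U_1^2$ and $\E U_2^2$ are bounded uniformly in $\rho$. Put $U=U_1+\eta_2U_2$ and $K_\nu(\rho)=\E[U_\nu\,(r_1r_2+\tilde r_1\tilde r_2)]$. Hoeffding's variance bound for U-statistics gives
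\begin{equation}\label{eq:var}
k\Var(\check c_{12})\le1+\rho^2+2\eta_1\big(K_1(\rho)+\eta_2K_2(\rho)\big)+2\eta_1^2\,\E U^2 .
\end{equation}

Let $\mu=\E[r^2/w^2]>0$. Applying \eqref{eq:stein} to $u^2r^2$ and using $\E[ur]=-1/2$ gives $\E[u^2r^2]=2$, and likewise $\E[v^2r^2]=2$. The return $r_2$ equals $\rho r_1$ plus a centered variable independent of the first asset. Hence
\[
K_1(\rho)=\rho\,\E[(u^2+v^2-2r^2)r^2]\cdot\rho\mu=-2\mu\rho^2 .
\]

At $\rho=0$ the assets are independent. With $\alpha=\E[r\phi]$, $\beta=\E[D\phi]$ and $\delta=\E[rD^2\phi]$, we get $K_2(0)=2\alpha^2-2\alpha\delta-2\beta^2$. Identity \eqref{eq:stein} for $f=r\phi$ reads $\alpha=\beta+\delta/2$, so $K_2(0)=-\delta^2/2$. Since $u-v=a-r$ and $\E[ar/w^2]=0$ by time reversal, $\delta=24\mu/5$. Thus $K_2(0)<0$.

The function $K_2$ is bounded. It is also continuous, as one sees by writing the second path as $\rho W_1+\sqrt{1-\rho^2}\,W_2$ and using uniform integrability. So $K_2\le K_2(0)/2$ on some interval $|\rho|\le\rho_0$. With $\eta_2=\mu\rho_0^2/\sup|K_2|$, the function $K_1+\eta_2K_2$ is at most a negative constant on $[-1,1]$. Take $\eta_1$ small in \eqref{eq:var}, and recall that $k\Var(\wh c_{12}^{\,\mathrm{RC}})=1+\rho^2\le2$. \qed

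\subsection{Near-Maxima of a Gaussian Path}

\begin{lemma}\label{lem:iso}
Let $Y$ be a continuous real Gaussian martingale on $[0,1]$ with variance rate in $[K^{-1},K]$. For an integer $N\ge1$ and $\delta>0$, the probability that $\{t:Y_t\ge\max Y-\delta\}$ has diameter at least $2/N$ is at most $CN^{5/2}\delta$.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into $N$ equal intervals. On the event in question, the maxima over two non-adjacent intervals differ by at most $\delta$. For a given pair, this difference is the increment of $Y$ over an intermediate interval plus an independent variable. Its density is therefore at most $C\sqrt N$. Sum over the pairs.
\end{proof}

Let $\osc(Y,x)=\sup_{|t-s|\le x}|Y_t-Y_s|$. For an It\^o process on $[0,1]$ with coefficients bounded in $L^4$, summing the Burkholder--Davis--Gundy (BDG) bounds over the $N$ intervals gives
\begin{equation}\label{eq:osc}
\|\osc(Y,10/N)\|_4\le CN^{-1/4}.
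\end{equation}

\subsection{Proof of Theorem \ref{thm:info}}

The plan is to show that $p_\gamma$ is analytic in $\gamma$ as an element of $L^1$. I interpolate between a good bound for real $\gamma$ and a crude bound for complex $\gamma$. Balancing a good bound against a crude one is in the spirit of Fournier and Printems (2010) and Bally and Caramellino (2017).

Use the coordinates $(r,h,\ell)$, and let $Y=\int\gamma^{1/2}dW$. In Steps 1--4, $\gamma\in\mathcal C_K$ is a step function on a fixed partition. The constants depend only on $K$ and $d$, and not on the partition.

\emph{Step 1: translations.} I claim that for $x\in\R^{3d}$ with $|x|\le1$,
\begin{equation}\label{eq:shift}
\|P_\gamma(\cdot-x)-P_\gamma\|_{TV}\le C|x|^{\kappa},\qquad\kappa=1/24 .
\end{equation}
It is enough to shift one coordinate of one asset $j$ by a small real number $x$. Let $\tau^+$ and $\tau^-$ be the times of the maximum and the minimum of $Y_j$, and let $N=\lceil|x|^{-1/3}\rceil$. Let $E$ be the event that both of the following hold:
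\begin{itemize}
\item every time at which $Y_j$ is within $3|x|$ of its maximum (minimum) lies within $2/N$ of $\tau^+$ (of $\tau^-$);
\item the points $0,1,\tau^+,\tau^-$ are at mutual distances at least $10/N$.
\end{itemize}
By the arcsine law and a time change, $\tau^\pm$ is within $10/N$ of an endpoint with probability $O(N^{-1/2})$. If $|\tau^+-\tau^-|<10/N$, then $|Y_j(1)|\le\osc(Y_j,10/N)$. By \eqref{eq:osc} and a comparison of both sides with $N^{-1/8}$, this has probability $O(N^{-1/8})$. With Lemma~\ref{lem:iso}, we get $\PP(E^c)\le C(N^{5/2}|x|+N^{-1/8})$.

To shift $h_j$, split $E$ into the events $E_J=E\cap\{\tau^+\in J\}$, where $J$ runs over $N$ disjoint grid intervals, and discard the empty ones. Let $\varphi_J$ be the trapezoid in coordinate $j$ that equals one within $3/N$ of $J$ and zero beyond $4/N$. On $E_J$, adding $x\varphi_J$ to the path raises $h_j$ by $x$. It changes neither $\tau^+$ nor any other coordinate of the candlestick. In particular, the sets of paths $E_J+x\varphi_J$ are disjoint.

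By the Cameron--Martin theorem, the shift changes the law of $Y$ by at most $C|x|\sqrt N$ in total variation. So for any Borel set $\mathsf A$, writing $x$ also for the shift vector,
\[
\PP(Z(Y)+x\in\mathsf A)\le\PP(E^c)+\sum_J\Big\{\PP\big(Y\in E_J+x\varphi_J,\ Z(Y)\in\mathsf A\big)+C|x|\sqrt N\Big\}.
\]
The right side is at most $\PP(Z(Y)\in\mathsf A)+\PP(E^c)+C|x|N^{3/2}$, which gives \eqref{eq:shift}. The low is symmetric. For the close, use a single ramp on $[1-1/N,1]$.

By \eqref{eq:shift}, the mollifications of $P_\gamma$ converge to it in total variation. Hence $P_\gamma$ has a density $p_\gamma$.

\emph{Step 2: holomorphic approximations.} For an integer $\nu\ge0$, let $\xi$ be uniform on $[0,2^{-\nu}]^d$ and independent of $Y$. Let $Z^\nu=Z(Y)+(\xi,\xi,\xi)$, which is the close, high and low of the path $\xi+Y$. Divide $[-2^\nu,2^\nu)^{3d}$ into cubes of side $2^{-\nu}$. Let $\pi_\nu(\gamma)$ be the histogram density of $Z^\nu$ on these cubes, set to zero outside. By \eqref{eq:shift} and Markov's inequality,
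\begin{equation}\label{eq:good}
\|\pi_\nu(\gamma)-p_\gamma\|_{L^1}\le C2^{-\kappa\nu}.
\end{equation}

By inclusion--exclusion, the probability of a cube is a signed sum of $4^d$ probabilities that $\xi+Y$ stays in a box $Q$ and ends in a cube $R\subset\R^d$ of side $2^{-\nu}$. Each of these equals $\langle f_\xi,\mathcal U_Q(\gamma)1_R\rangle_{L^2(Q)}$. Here $f_\xi$ is the density of $\xi$, and $\mathcal U_Q(\gamma)$ is a finite product of Dirichlet heat semigroups, one for each step of $\gamma$.

For a complex symmetric matrix $c$ with positive definite real part, the form $\frac12\int_Q\nabla\bar f^\top c\,\nabla f$ on $H_0^1(Q)$ is closed and sectorial, has nonnegative real part, and is linear in $c$. Its semigroup is therefore contractive and holomorphic in $c$ (Kato, 1995, Theorems VII.4.2 and IX.2.6). Moreover $\|f_\xi\|_{L^2}\|1_R\|_{L^2}=1$. Counting cubes, $\pi_\nu$ extends holomorphically to complex step functions with positive definite real part, and there
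\begin{equation}\label{eq:crude}
\|\pi_\nu(\gamma)\|_{L^1}\le C2^{6d\nu}.
\end{equation}

\emph{Step 3: interpolation.} Let $H$ be a real symmetric step function with $\sup|H|\le1$. Put $d_\nu(s)=(\pi_{\nu+1}-\pi_\nu)(\gamma+sH)$ for complex $|s|\le1/(2K)$. The function $\log\|d_\nu(s)\|_{L^1}$ is subharmonic. It is at most $C-\kappa\nu\log2$ on the real diameter by \eqref{eq:good}, and at most $C+6d\nu\log2$ everywhere by \eqref{eq:crude}.

In each half-disc, the harmonic measure of the diameter tends to one as $s\to0$. So there is $s_0=s_0(K,d)>0$ such that $\|d_\nu(s)\|_{L^1}\le C2^{-\kappa\nu/2}$ for $|s|\le s_0$. Apply this also with $2K$ in place of $K$, which allows an arbitrary small real perturbation of $\gamma$. Then $\pi_\nu$ converges uniformly on a complex ball around $\gamma$ whose radius depends only on $K$ and $d$. Hence $\gamma\mapsto p_\gamma$ extends to a bounded holomorphic $L^1$-valued function on that ball.

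\emph{Step 4: square roots.} Write $p_{\gamma+sH}=\sum_\nu q_\nu s^\nu$ with $\|q_\nu\|_{L^1}\le Cs_0^{-\nu}$, and let $M=\sum_\nu|q_\nu|(s_0/2)^\nu$. Then $\|M\|_{L^1}\le C$. For almost every $z$, the function $f(s)=\sum_\nu q_\nu(z)s^\nu$ is nonnegative on $|s|\le s_0/4$ and satisfies $f\le M(z)$ and $|f''|\le CM(z)$ there.

The following inequality is Glaeser's (1963). For $|s|\le s_0/8$ and $0<t\le s_0/8$, nonnegativity of $f(s\pm t)$ gives $|f'(s)|\le f(s)/t+CM(z)t$. Choosing $t=(s_0/8)\sqrt{f(s)/M(z)}$ yields $f'(s)^2\le CM(z)f(s)$; this is trivial at zeros of $f$. So $\sqrt f$ is Lipschitz with constant $C\sqrt{M(z)}$.

This proves (b) for step functions. For general $\gamma$ and $\gamma'$, average over dyadic intervals and use the lower semicontinuity of the Hellinger distance under weak convergence.

For constant matrices near a given $c_0$, use the power series in all entries of $c$. It gives a version of $p_c(z)$ that is analytic in $c$, and a single $M\in L^1$ such that $c\mapsto\sqrt{p_c(z)}$ is Lipschitz near $c_0$ with constant $C\sqrt{M(z)}$.

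\emph{Step 5: positivity and part (a).} All the $p_c$ vanish outside $\mathcal Z=\{\ell_j<\min(0,r_j),\ h_j>\max(0,r_j)\ \forall j\}$. Fix $z_0\in\mathcal Z$. Choose a piecewise linear path $\omega_0$ with candlestick $z_0$, each of whose coordinates is maximal only at time $1/3$ and minimal only at time $2/3$. As in Step 1, there are $3d$ trapezoids and ramps $\varphi_\nu$ and a $\delta>0$ such that
\[
Z\Big(\omega+\sum_\nu x_\nu\varphi_\nu\Big)=Z(\omega)+x\qquad\text{whenever }\sup|\omega-\omega_0|<\delta\text{ and }|x|<\delta .
\]
Let $\mathsf A=\{p_c=0\}$. By the Cameron--Martin theorem and Fubini's theorem, for almost every such $\omega$ we have $Z(\omega)+x\notin\mathsf A$ for almost every $|x|<\delta$. Brownian motion has full support, so $\omega$ can be chosen with $|Z(\omega)-z_0|<\delta/2$. Thus $\mathsf A$ is Lebesgue null near $z_0$, and $p_c>0$ almost everywhere on $\mathcal Z$.

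Consequently $c\mapsto\sqrt{p_c(z)}$ is continuously differentiable at $c_0$ for almost every $z$. Step 4 and dominated convergence give (a). A standard consequence is that $\nabla_\theta\E_cF=\E_c[F\sco_c]$ whenever $\E_cF^2$ is locally bounded.

\emph{Step 6: part (c).} The score of the return is $\sco_c^r=\E_c[\sco_c\mid r]$, so $\Inf-\Inf^r=\Var(\sco_c-\sco_c^r)$. Suppose that $\vech(H)^\top(\sco_c-\sco^r_c)=0$ almost surely. Let $\mathsf n_c$ be the $N(0,c)$ density. For any polynomial $F$, the function
\[
\Phi_F(s)=\E_{c+sH}\big[F\,\mathsf n_c(r)/\mathsf n_{c+sH}(r)\big]
\]
then has $\Phi_F'(0)=0$. Note that $\Phi_F(s)$ is the mean of $F$ for the path $tr+Y^{\rm br}_t$, where $r\sim N(0,c)$ and $Y^{\rm br}$ is an independent Brownian bridge with covariance parameter $c+sH$.

For $F=h_j(h_j-r_j)$, the reflection principle gives $\Phi_F(s)=(c_{jj}+sH_{jj})/2$. So $H$ has zero diagonal. For $F=h_jh_l$ with $j\neq l$, the Gaussian interpolation formula (Price, 1958) gives
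\[
\Phi_F(s)-\Phi_F(0)=H_{jl}\int_0^s\E_{(s')}\big[\tau_j\wedge\tau_l-\tau_j\tau_l\big]\,ds',
\]
where $\tau_j$ is the time of the $j$th maximum and $\E_{(s')}$ refers to the path with parameter $s'$. To see this, apply the formula to maxima over finite grids and pass to the limit, using the uniqueness of $\tau_j$ and $\tau_l$. The integrand is continuous and positive, so $H_{jl}=0$. Hence $H=0$.

Finally, let $c$ be diagonal, and by scaling take $c=I$. The variables $r_1r_2$ and $a_1a_2$ are centered and uncorrelated, with variances $1$ and $A(1)^2$. By \eqref{eq:mehler}, their covariances with the score for $c_{12}$ are $1$ and $A_1$. Bessel's inequality gives the stated bound. Reflecting one asset at a time shows that this score is orthogonal to all the others, so nuisance parameters do not reduce the bound. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $\mathcal K=\{c:K^{-1}I\preceq c\preceq K^2I\}$, a compact convex set that contains every $c_t$. Put
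\[
\psi_c=V(c)\sco_c,\qquad \bar G(c)=\E_cG,\qquad \Omega(c)=\E_c[e_ce_c^\top].
\]
Let $t_B$ be the starting time of block $B$, and write $c_B=c_{t_B}$ and $\theta_B=\vech(c_B)$. For $i\in B$, let $z_i^\circ$ be the candlestick obtained when $dX$ is replaced by $\sigma_{t_B}dW$. Given $\F_{t_B}$, these are independent with law $P_{c_B}$. A superscript $\circ$ on a statistic means that the $z_i$, $i\in B$, are replaced by the $z_i^\circ$, with the weights left unchanged.

By the BDG inequality, $\|z_i\|_q+\|z^\circ_i\|_q\le C\sqrt q$ for $q\ge2$. There are at most $(p+1)^{3d}$ monomials. So for each fixed $q$, the $L^q$ norms of $y$, $G$ and their derivatives are at most $(Cp)^{Cp}$. The same bound holds for the Lipschitz constants of $\bar G$ and $\Omega$ on $\mathcal K$, by coupling through $c^{1/2}W$. By \eqref{eq:tuning}, $(Cp)^{Cp}$ and $1/\lambda$ are $m^{o(1)}$, and $m=\Delta^{-o(1)}$. All the bounds below are uniform over blocks.

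\emph{Step 1: population weights.} Differentiating $\E_c[y-G\theta]=0$ gives $\E_c[e_c\sco_c^\top]=\bar G$. Hence, for any matrix $\Gamma$,
\begin{equation}\label{eq:dist}
\E_c|\Gamma e_c-\psi_c|^2=\tr\Gamma\Omega\Gamma^\top-\tr V+2\tr\big((I-\Gamma\bar G)V\big).
\end{equation}
Let $\Gamma_*(c)$ minimize $\mathcal Q(\Gamma)=\tr\Gamma(\Omega+\lambda I)\Gamma^\top$ subject to $\Gamma\bar G=I$. Put $\delta_{p,\lambda}(c)=\mathcal Q(\Gamma_*)-\tr V(c)$, which is nonnegative by \eqref{eq:dist}. Comparison with $\Gamma_0$ gives $|\Gamma_*|^2\le C/\lambda$.

The score is $\iota$-invariant, because $P_c$ is. Apply Theorem~\ref{thm:moments}(b) and then the orthogonal projection $\zeta\mapsto(\zeta+\zeta\circ\iota)/2$. This shows that $\psi_c$ is an $L^2$ limit of functions $\Gamma e_c$ as $p\to\infty$. Along such a sequence $\Gamma\bar G=\E_c[\Gamma e_c\sco_c^\top]\to I$. So $\Gamma+(I-\Gamma\bar G)\Gamma_0$ meets the constraint exactly and gives the same limit.

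It follows that $\delta_{p,\lambda}(c)$ decreases to zero as $p\uparrow\infty$ and $\lambda\downarrow0$. It is continuous in $c$, so Dini's theorem yields
\begin{equation}\label{eq:dini}
\sup_{c\in\mathcal K}\delta_{p,\lambda}(c)\to0 .
\end{equation}

\emph{Step 2: freezing the volatility.} The next lemma is a quantitative form of the parity argument of Barndorff-Nielsen et al.\ (2006) and Christensen and Podolskij (2007).

\begin{lemma}\label{lem:freeze}
Let $F$ be a polynomial of degree at most $p+2$ in the $m$ candlesticks of $B$ that is unchanged when $\iota$ is applied to all of them. Suppose that its coefficients are $\F_{t_B}$-measurable and that the sum of their absolute values is at most $\Delta^{-o(1)}$ in every $L^q$. Then, with $\epsilon'=\min(\epsilon/2,1/80)$,
\[
\|F-F^\circ\|_2\le\Delta^{1/6-o(1)},\qquad \big\|\E[F-F^\circ\mid\F_{t_B}]\big\|_1\le\Delta^{1/2+\epsilon'-o(1)} .
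\]
\end{lemma}

\begin{proof}
Put $t=t_B$ and $\delta=\sqrt\Delta$. For $0\le s\le m$, let $\bar W_s=(W_{t+s\Delta}-W_t)/\delta$ and write
\[
\frac{X_{t+s\Delta}-X_t}\delta=\xi_s+\delta\eta_s+\varrho_s,\qquad \xi_s=\sigma_t\bar W_s,\qquad \eta_s=b_ts+\int_0^s\wt\sigma_t(\bar W_x)\,d\bar W_x .
\]
Regard $F$ as a function of this path. The candlesticks of $\xi\pm\delta\eta$ have $L^q$ norms at most $Cq$. So on the segments joining any of the candlestick vectors used below, the first two derivatives of $F$ are bounded by a variable that is $\Delta^{-o(1)}$ in every $L^q$.

Assumption~\ref{asm}(ii) gives $\|z_i-z_i^\circ\|_2\le\Delta^{1/2-o(1)}$. Interpolating with the $L^8$ bound gives $\|z_i-z_i^\circ\|_4\le\Delta^{1/6-o(1)}$, and the first claim follows.

By Assumption~\ref{asm} and the BDG inequality, $\sup|\varrho|$ is at most $\Delta^{1/2+\epsilon-o(1)}$ in $L^1$ and at most $\Delta^{1/2-o(1)}$ in $L^2$. It is therefore at most $\Delta^{1/2+\epsilon/2-o(1)}$ in $L^{4/3}$. By H\"older's inequality, dropping $\varrho$ changes $F$ by at most the same amount in $L^1$.

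Given $\F_t$, the pairs $(\xi,\eta)$ and $(-\xi,\eta)$ have the same law, and $F$ is even in the path. Therefore
\[
\E[F(\xi+\delta\eta)-F(\xi)\mid\F_t]=\tfrac12\,\E[F(\xi+\delta\eta)+F(\xi-\delta\eta)-2F(\xi)\mid\F_t].
\]
Expand $F$ around the candlesticks of $\xi$. The quadratic remainder is $\Delta^{1-o(1)}$ in $L^1$. The linear term involves only second differences of maxima and minima, since the second differences of opens and closes vanish.

Fix an asset and an interval, and let $\tau_\pm$ maximize $\xi\pm\delta\eta$ there. Then
\[
0\le\max(\xi+\delta\eta)+\max(\xi-\delta\eta)-2\max\xi\le\delta\,(\eta_{\tau_+}-\eta_{\tau_-}).
\]
At both times $\tau_\pm$, the value of $\xi$ is within $2\delta\sup|\eta|$ of its maximum. Take $N=\lceil\delta^{-1/10}\rceil$. By Markov's inequality and Lemma~\ref{lem:iso} at level $\delta^{1/2}$, we have $|\tau_+-\tau_-|\le2/N$ outside an event of probability $\delta^{1/4-o(1)}$. With \eqref{eq:osc}, the second difference has $L^2$ norm at most $\delta^{1-o(1)}(\delta^{1/40}+\delta^{1/16})\le\Delta^{1/2+1/80-o(1)}$. Minima are treated in the same way.
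\end{proof}

The block average of $c_s$ obeys the same bounds. More generally, for $g$ with bounded derivatives, let $\bar g_B$ be the time average of $g(c_s)$ over the block. A Taylor expansion in $\sigma$ and Assumption~\ref{asm} give
\begin{equation}\label{eq:target}
\|\bar g_B-g(c_B)\|_2\le\Delta^{1/2-o(1)},\qquad\big\|\E[\bar g_B-g(c_B)\mid\F_{t_B}]\big\|_1\le\Delta^{1/2+\epsilon-o(1)} .
\end{equation}

\emph{Step 3: estimated weights.} Let $B$ be any block but the first, and evaluate population quantities at $c_B$. Let $\wh{\mathcal Q}$ be $\mathcal Q$ with $\wh\Omega_B$ in place of $\Omega$. Since $\lambda|\Gamma_B|^2\le\wh{\mathcal Q}(\Gamma_B)\le\wh{\mathcal Q}(\Gamma_0)$, we have $\|\Gamma_B\|_q\le C_q\lambda^{-1/2}=m^{o(1)}$. For each fixed $q$,
\begin{equation}\label{eq:train}
\|\wh G_B-\bar G\|_q+\|\wh\Omega_B-\Omega\|_q\le m^{-1/2+o(1)} .
\end{equation}
Indeed, freezing the volatility on the preceding block and replacing $c_B$ by its value at the start of that block costs a positive power of $\Delta$, by Assumption~\ref{asm}(ii) and interpolation. What remains, including $\bar S$, are averages of $m$ conditionally independent terms, to which the Marcinkiewicz--Zygmund inequality applies.

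The matrix $\Gamma'=\Gamma_*+\Gamma_*(\bar G-\wh G_B)\Gamma_0$ satisfies $\Gamma'\wh G_B=I$, so $\wh{\mathcal Q}(\Gamma_B)\le\wh{\mathcal Q}(\Gamma')$. By \eqref{eq:train}, $\mathcal Q(\Gamma_B)\le\mathcal Q(\Gamma_*)$ up to an error of size $m^{-1/2+o(1)}$ in $L^1$. Also $I-\Gamma_B\bar G=\Gamma_B(\wh G_B-\bar G)$. Combining these facts with \eqref{eq:dist} and \eqref{eq:dini} gives
\begin{equation}\label{eq:good-weights}
\E\big|\Gamma_Be_{c_B}(z_i^\circ)-\psi_{c_B}(z_i^\circ)\big|^2\to0\quad(i\in B),\qquad \|I-\Gamma_B\bar G\|_2\to0 .
\end{equation}
In particular, by \eqref{eq:train}, $\Gamma_B\wh\Omega_B\Gamma_B^\top-V(c_B)\to0$ in $L^1$.

\emph{Step 4: a frozen block.} Rearranging \eqref{eq:est} gives
\begin{align*}
\wh\theta_B^\circ-\theta_B={}&\frac1m\sum_i\Gamma_Be_{c_B}(z_i^\circ)+(I-\Gamma_B\bar G)\frac1m\sum_i(S_i^\circ-\theta_B)\\
&-\frac1{m(m-1)}\sum_{i\ne i'}\Gamma_B\big(G(z_i^\circ)-\bar G\big)(S_{i'}^\circ-\theta_B).
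\end{align*}
All three terms have conditional mean zero given $\F_{t_B}$. In the last sum, terms with different index sets $\{i,i'\}$ are conditionally uncorrelated, so its $L^2$ norm is at most $m^{-1+o(1)}$. By \eqref{eq:good-weights}, for every block but the first,
\begin{equation}\label{eq:block}
\wh\theta_B^\circ-\theta_B=\frac1m\sum_{i\in B}\psi_{c_B}(z_i^\circ)+R_B,\qquad\E[R_B\mid\F_{t_B}]=0,\qquad\|R_B\|_2=o(m^{-1/2}).
\end{equation}
For the first block the same holds with $\|R_B\|_2=O(m^{-1/2})$. The $R_B$ are orthogonal and $m=o(k)$, so their average is $o(k^{-1/2})$ in $L^2$.

In the Brownian model, $z_i=z_i^\circ$ and Step 2 is not needed. This proves (a).

\emph{Step 5: the limit laws for $\wh\theta$.} Let $\bar\theta$ be the time average of $\theta_s$ over the window. Apply Lemma~\ref{lem:freeze} to $F=\wh\theta_B$, and \eqref{eq:target} to $g(c)=\theta$. Split each block's freezing error into its conditional mean and a martingale difference. After averaging over blocks and multiplying by $\sqrt k$, these two parts have $L^1$ norms at most $\sqrt k\,\Delta^{1/2+\epsilon'-o(1)}$ and $\sqrt m\,\Delta^{1/6-o(1)}$. Both tend to zero, since $k\Delta\le T$. Hence
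\begin{equation}\label{eq:linear}
\sqrt k(\wh\theta-\bar\theta)=\frac1{\sqrt k}\sum_B\sum_{i\in B}\psi_{c_B}(z_i^\circ)+o_p(1).
\end{equation}

The summands are martingale differences with conditional variances $V(c_B)$. By Theorem~\ref{thm:info}(a), the maps $c\mapsto p_c$ and $c\mapsto|\psi_c|^2p_c$ are continuous in $L^1$. So $|\psi_c|^2$ is uniformly integrable under $P_c$ for $c\in\mathcal K$, and the Lindeberg condition holds.

In setting (b), the average conditional variance tends to $V(c_t)$, and $\sqrt k(\bar\theta-\theta_t)=O_p(k\sqrt\Delta)=o_p(1)$. Normalize by $V(c_t)^{-1/2}$ and apply the martingale central limit theorem conditionally on an arbitrary event in $\F_t$. This proves (b).

When $k=n$, the normalized sum of conditional variances up to time $t$ tends to $T^{-1}\int_0^tV(c_s)\,ds$. Each summand is an even function of the increments of $W$ over its interval, so it is conditionally uncorrelated with the increment of $W$. By martingale representation, it is also conditionally uncorrelated with the increment of any bounded martingale orthogonal to $W$. These properties and the Lindeberg condition are the hypotheses of Theorem IX.7.28 in Jacod and Shiryaev (2003), which gives the stable limit for $\wh\theta$.

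\emph{Step 6: nonlinear functionals.} Let $L=\lceil n^{2/5}\rceil$. By It\^o's formula, $\wt\theta_B$ is the time average of $\theta_s$ over $L$ intervals, plus an average of $L$ martingale differences, plus a term of order $\sqrt\Delta$ in every $L^q$. By Burkholder's inequality and a union bound, $\wt\theta_B$ is within $o_p(1)$ of $\mathcal K$ uniformly in $B$. We may therefore modify $g$ away from $\mathcal K$ so that it and its first three derivatives are bounded.

With $\delta_B=\theta_B-\wt\theta_B$, boundedness of $c$ and Assumption~\ref{asm}(ii) give
\[
\E|\delta_B|^3+\E|\delta_B|^4\le C(L^{-3/2}+L\Delta)=O(n^{-3/5}).
\]
The blocks without a pilot estimate make up a fraction $O(n^{-3/5})$ of the sample and can be ignored.

Lemma~\ref{lem:freeze} applies to $F=\wh g_B$. With the derivatives of $g$ evaluated at $\wt\theta_B$,
\begin{align*}
\wh g_B^\circ={}&\Big\{g(\wt\theta_B)+\nabla g\,\delta_B+\tfrac12\nabla^2g[\delta_B,\delta_B]\Big\}+\nabla g\,(\wh\theta_B^\circ-\theta_B)\\
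&+\frac1m\sum_i\nabla^2g[\delta_B,S_i^\circ-\theta_B]+\frac1{2m(m-1)}\sum_{i\ne i'}\nabla^2g[S_i^\circ-\theta_B,S_{i'}^\circ-\theta_B].
\end{align*}
The expression in braces is $g(c_B)+O(|\delta_B|^3)$, and this error is $o(n^{-1/2})$ in $L^1$. The other terms are conditionally centered. By \eqref{eq:block}, their sum is $\nabla g(c_B)\,m^{-1}\sum_i\psi_{c_B}(z_i^\circ)$ up to $o(m^{-1/2})$ in $L^2$.

Step 5 now applies with $\nabla g(c_B)\psi_{c_B}$ in place of $\psi_{c_B}$, which proves (c). Part (d) follows from the last sentence of Step 3 and the bound on $\delta_B$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Replace $c_s+k^{-1/2}H_s$ on each interval by its value $c^{(i)}+k^{-1/2}H^{(i)}$ at the left endpoint. By Theorem~\ref{thm:info}(b), this changes $P_{n,H}$ by a squared Hellinger distance of at most $Ck\Delta^2\to0$. So we may work with independent observations with densities $p_{c^{(i)}+k^{-1/2}H^{(i)}}$.

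By Theorem~\ref{thm:info}(a), the quadratic mean expansion of $\sqrt{p_c}$ is uniform on compact sets. As in Step 5 above, the squared scores are uniformly integrable. Le Cam's argument (van der Vaart, 1998, proof of Theorem 7.2) therefore applies to this triangular array and gives
\[
\log\frac{dP_{n,H}}{dP_{n,0}}=\frac1{\sqrt k}\sum_i\vech(H^{(i)})^\top\sco_{c^{(i)}}(z_i)-\frac12\|H\|^2+o_p(1).
\]
The sum is linear in $H$ and converges in law to $N(0,\|H\|^2)$. Here $\|H\|^2$ equals $\vech(H)^\top\Inf(c_t)\vech(H)$ in setting (b), and $T^{-1}\int_0^T\vech(H_s)^\top\Inf(c_s)\vech(H_s)\,ds$ in setting (c).

In setting (c), $\sqrt n(\vartheta_{n,H}-\vartheta_{n,0})\to T^{-1}\int_0^T\nabla g(c_s)\vech(H_s)\,ds$. The Riesz representers of the coordinates of this linear map are the columns of $V(c_s)\nabla g(c_s)^\top$. They are continuous, so they lie in the closure of the Lipschitz functions, and their Gram matrix is $\bar V$. In setting (b), the representers are the columns of $V(c_t)$, with Gram matrix $V(c_t)$. The first two claims are now the convolution and local asymptotic minimax theorems (van der Vaart and Wellner, 1996, Theorems 3.11.2 and 3.11.5).

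Finally, the perturbed models satisfy Assumption~\ref{asm} with $\wt\sigma=0$ and constants that do not depend on $n$. The bounds behind \eqref{eq:linear} and Step 6 depend only on these constants. So the same expansions hold under $P_{n,H}$, with independent summands whose average variance tends to $\bar V$. The Lindeberg--Feller theorem shows that $\wh\theta$ and $\wh g$ are regular with limit law $N(0,\bar V)$. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Az\'ema, J. and Yor, M. (1979). Une solution simple au probl\`eme de Skorokhod. \emph{S\'eminaire de Probabilit\'es XIII}, 90--115.

Bally, V. and Caramellino, L. (2017). Convergence and regularity of probability laws by using an interpolation method. \emph{Annals of Probability} 45, 1110--1159.

Bannouh, K., van Dijk, D. and Martens, M. (2009). Range-based covariance estimation using high-frequency data: The realized co-range. \emph{Journal of Financial Econometrics} 7, 341--372.

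Barndorff-Nielsen, O. E., Graversen, S. E., Jacod, J., Podolskij, M. and Shephard, N. (2006). A central limit theorem for realised power and bipower variations of continuous semimartingales. In \emph{From Stochastic Calculus to Mathematical Finance}. Springer.

Bollerslev, T., Li, J. and Li, Q. (2024). Optimal nonparametric range-based volatility estimation. \emph{Journal of Econometrics} 238.

Bollerslev, T., Li, J. and Ren, Y. (2024). Optimal inference for spot regressions. \emph{American Economic Review} 114, 678--708.

Brandt, M. W. and Diebold, F. X. (2006). A no-arbitrage approach to range-based estimation of return covariances and correlations. \emph{Journal of Business} 79, 61--74.

Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{Journal of Econometrics} 34, 305--334.

Christensen, K. and Podolskij, M. (2007). Realized range-based estimation of integrated variance. \emph{Journal of Econometrics} 141, 323--349.

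Dinolov, G. S. (2019). \emph{Volatility Estimation Methods for High-Frequency and Bivariate Open, Close, High, Low Prices}. PhD thesis, University of California, Santa Cruz.

Ebner, B., Fischer, A., Gaunt, R. E., Picker, B. and Swan, Y. (2023). Stein's method of moments. arXiv:2305.19031.

Fournier, N. and Printems, J. (2010). Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16, 343--360.

Garman, M. B. and Klass, M. J. (1980). On the estimation of security price volatilities from historical data. \emph{Journal of Business} 53, 67--78.

Glaeser, G. (1963). Racine carr\'ee d'une fonction diff\'erentiable. \emph{Annales de l'Institut Fourier} 13, 203--210.

Grisvard, P. (1985). \emph{Elliptic Problems in Nonsmooth Domains}. Pitman.

Hansen, L. P. and Scheinkman, J. A. (1995). Back to the future: Generating moment implications for continuous-time Markov processes. \emph{Econometrica} 63, 767--804.

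Jacod, J. and Rosenbaum, M. (2013). Quarticity and other functionals of volatility: Efficient estimation. \emph{Annals of Statistics} 41, 1462--1484.

Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.

Kato, T. (1995). \emph{Perturbation Theory for Linear Operators}. Springer.

Li, J., Wang, D. and Zhang, Q. (2024). Reading the candlesticks: An OK estimator for volatility. \emph{Review of Economics and Statistics} 106, 1114--1128.

Meilijson, I. (2011). The Garman--Klass volatility estimator revisited. \emph{REVSTAT} 9, 199--212.

Price, R. (1958). A useful theorem for nonlinear devices having Gaussian inputs. \emph{IRE Transactions on Information Theory} 4, 69--72.

Renault, E., Sarisoy, C. and Werker, B. J. M. (2017). Efficient estimation of integrated volatility and related processes. \emph{Econometric Theory} 33, 439--478.

Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. In \emph{Probability and Statistics: Essays in Honor of David A. Freedman}. IMS.

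Rogers, L. C. G. and Zhou, F. (2008). Estimating correlation from high, low, opening and closing prices. \emph{Annals of Applied Probability} 18, 813--823.

Simsek, Y. (2025). Spot regressions with candlesticks. arXiv:2510.12911.

Tian, W., Cui, W., Zhang, R., Jing, B., Liu, Y. and Peng, Y. (2026). Covariance matrix estimation for high-dimensional interval-valued data with positive definiteness. arXiv:2604.00644.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Wade, J. G. and Zirbel, C. L. (2009). Using high, low, and closing data to estimate covariance. Abstract, \emph{Actuarial Research Clearing House} 2009.1.

\endgroup
\end{document}
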